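\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Averaging Wick exponentials]{Averaging Wick exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nualart and Zheng proved a functional central limit theorem for the spatial averages of the linear stochastic heat equation, when the Gaussian noise has a locally integrable covariance in time and a nonnegative integrable covariance in space satisfying Dalang's condition. We give a short proof of this theorem in its full generality. After smoothing, the spatial average is an integral of Wick exponentials over Brownian paths with Lebesgue initial distribution. A single elementary estimate, for one such path interacting with a fixed path, then yields the limiting covariance, a bound of volume order on every cumulant, and tightness. The proof uses no contractions, fourth moment theorem, Malliavin derivatives or Stein's method.
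\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is motivated by the work of Nualart and Zheng \cite{NZ20} on Gaussian fluctuations for the stochastic heat equation with a noise that is colored in time. Our aim is a simple proof of their main result, \cite[Theorem 1.6]{NZ20}.

We start with the setting. The equation is
\begin{equation}\label{SHE}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\dot W\quad\text{on }\R_+\times\R^d,\qquad u_{0,x}=1,
\end{equation}
understood in the Skorokhod sense. Here $W$ is an isonormal Gaussian process over the completion $\HH$ of $C_c^\infty(\R_+\times\R^d)$ under
\begin{equation}\label{cov}
\begin{aligned}
\langle\phi,\psi\rangle_\HH&=\int_{\R_+^2}\gamma_0(r-v)\,\big\langle\phi(r,\cdot),\gamma_1*\psi(v,\cdot)\big\rangle_{L^2(\R^d)}\,dr\,dv\\
&=\int_{\R^d}\mu_1(d\xi)\int_{\R_+^2}\gamma_0(r-v)\,\F\phi(r,\xi)\,\overline{\F\psi(v,\xi)}\,dr\,dv,
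\end{aligned}
\end{equation}
where $\F$ is the Fourier transform in space. The standing assumptions are those of \cite{NZ20}:
\begin{enumerate}
\item The function $\gamma_0:\R\to[0,\infty]$ is even, nonnegative-definite and locally integrable, and $\int_0^t\int_0^t\gamma_0(r-v)\,dr\,dv>0$ for all $t>0$.
\item The measure $\gamma_1$ is nonnegative and nonzero, and $\gamma_1=\F\mu_1$ for a nonnegative tempered measure $\mu_1$ that obeys Dalang's condition
\begin{equation}\label{Da}
\int_{\R^d}\frac{\mu_1(d\xi)}{1+\|\xi\|^2}<\infty.
\end{equation}
\end{enumerate}

Let $G(t,x)=(2\pi t)^{-d/2}e^{-\|x\|^2/(2t)}$, and let $I_n$ be the $n$th multiple integral with respect to $W$. By \cite[Theorem 3.2]{HHNT15}, equation \eqref{SHE} has a unique mild solution. It is the $L^2(\Omega)$-convergent series $u_{t,x}=1+\sum_{n\ge1}I_n(f_{t,x,n})$, where $f_{t,x,n}$ is the symmetric function on $([0,t]\times\R^d)^n$ such that
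\begin{equation}\label{kernel}
f_{t,x,n}(r_1,y_1,\dots,r_n,y_n)=\frac1{n!}\,G(t-r_n,x-y_n)\prod_{j=2}^nG(r_j-r_{j-1},y_j-y_{j-1})
\end{equation}
for $0<r_1<\dots<r_n<t$. This is the only fact about \eqref{SHE} that we use. Put
\[
A_t(R)=\int_{B_R}(u_{t,x}-1)\,dx,\qquad B_R=\{x:\|x\|\le R\},\qquad\omega_d=\vol(B_1).
\]

\begin{theorem}[Nualart and Zheng]\label{main}
Assume that $\gamma_1(\R^d)<\infty$. Then $t\mapsto A_t(R)$ has a continuous modification. As $R\to\infty$, the process $\{R^{-d/2}A_t(R),\,t\ge0\}$ converges, in finite-dimensional distributions and in law on $C(\R_+)$, to a centered continuous Gaussian process $\mathcal G$ with $\mathcal G_0=0$. For $s,t>0$,
\begin{equation}\label{Sigma}
\E[\mathcal G_s\mathcal G_t]=\Sigma_{s,t}:=\omega_d\int_{\R^d}\Big(\E\big[e^{\beta_{s,t}(z)}\big]-1\Big)dz\in(0,\infty),
\end{equation}
where, for independent standard Brownian motions $X^1,X^2$ in $\R^d$,
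\begin{equation}\label{beta}
\beta_{s,t}(z)=\int_0^sdr\int_0^tdv\,\gamma_0(r-v)\,\gamma_1(X^1_r-X^2_v+z).
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
(i) Formula \eqref{beta} means that $\beta_{s,t}$ is the Lebesgue density of the finite random measure
\begin{equation}\label{nu}
\nu(D)=\int_0^sdr\int_0^tdv\,\gamma_0(r-v)\,\gamma_1(X^1_r-X^2_v+D),\qquad D\subset\R^d\text{ Borel}.
\end{equation}
If $\gamma_1$ is a function, this density is the literal integral \eqref{beta}, by Tonelli's theorem. In Section \ref{sec31} we show that the density always exists and is the usual limit obtained by mollifying $\gamma_1$.

(ii) In \cite{NZ20}, convergence on $C(\R_+)$ is stated under the further hypothesis that $\int_0^{t_0}\int_0^{t_0}\gamma_0(r-v)(rv)^{-\alpha}\,dr\,dv<\infty$ for some $t_0>0$ and $\alpha\in(0,1/2)$. We do not use it. In fact it always holds, since $2(rv)^{-\alpha}\le r^{-2\alpha}+v^{-2\alpha}$.

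(iii) The proof also covers $\gamma_0=\delta_0$. One reads $\int\gamma_0(r-v)g(v)\,dv$ as $g(r)$ and takes $\Gamma=1$ below.
\end{remark}

Let us review the related literature.
\begin{enumerate}
\item Central limit theorems for these averages begin with Huang, Nualart and Viitasaari \cite{HNV20}. Chen, Khoshnevisan, Nualart and Pu \cite{CKNP22,CKNP23} treat every finite measure $\gamma_1$ satisfying \eqref{Da}, and they also discuss an approach by association. These papers allow nonlinear equations, but their noise is white in time and they rely on It\^o calculus. The localization method of Li and Milesis \cite{LM26} is applied to the heat equation with space-time white noise.

\item The proof of Theorem \ref{main} in \cite[Sections 3.1--3.3]{NZ20} consists of three Fourier computations on each Wiener chaos: one for the variance, one for the contractions in the fourth moment theorem, and one for the time increments. The same scheme is applied to rough noise in \cite{NSZ21}.

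\item Nualart, Xia and Zheng \cite{NXZ22} gave another proof of asymptotic normality at a fixed time. They combine a second-order Poincar\'e inequality with pointwise moment bounds on the first two Malliavin derivatives of $u$. Their method also gives a rate in total variation, which we do not recover.

\item The method of moments for Gaussian functionals is classical; see Breuer and Major \cite{BM83}. Recently, Balan and Garza \cite{BG26} used graphs to bound the fourth cumulant on each Poisson chaos for Anderson models with time-independent L\'evy noise.
\end{enumerate}

We treat all chaoses at once. A smoothed version of $A_t(R)$ is an integral of Wick exponentials indexed by Brownian paths, so its cumulants are sums over connected graphs whose vertices are paths. Lemma \ref{key} allows us to integrate out one path while the others are held fixed. Removing the vertices one at a time shows that every cumulant is $O(R^d)$. The same lemma controls the covariance. It also controls the time increments, because our paths run forward from Lebesgue measure, so that increasing $t$ only prolongs them.

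The individual tools are known. Smoothed Wick exponentials are used for \eqref{SHE} in \cite{HN09,HHNT15}. The sum over connected graphs is Mayer's expansion, and \eqref{key0} is the analogue of the integrability condition on the pair interaction in that theory; see \cite{Ruelle69,Faris10}. Lemma \ref{key} is proved by the standard iteration of Kac and Khas'minskii \cite{Kha59}. Related series are estimated in \cite{HHNT15,NZ20}, and exponential bounds that are uniform over deterministic shifts appear in \cite{HLN17}. Hypercontractivity is used for tightness in \cite{NZ20}, and its reading as a change of noise intensity is taken from L\^e \cite{Le16}. Our contribution is the reduction of the whole theorem to Lemma \ref{key}.

Section \ref{sec2} sets up the representation and proves the key estimate. Theorem \ref{main} is proved in Section \ref{sec3}. Section \ref{sec4} contains the proofs of two standard lemmas stated in Section \ref{sec2}.

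\section{Spatial averages as integrals over paths}\label{sec2}

\subsection{Preliminaries}
From now on $\gamma_1(\R^d)<\infty$. We fix $T>0$, take all times in $[0,T]$, and set $\Gamma=\int_{-T}^T\gamma_0(r)\,dr$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Constants $C$ may depend on $d,T,\gamma_0,\gamma_1$ and on their subscripts, and on nothing else.

The Wick exponential of $h\in\HH$ is
\begin{equation}\label{wick}
\cE(h)=e^{W(h)-\frac12\|h\|_\HH^2}=1+\sum_{n\ge1}\frac{I_n(h^{\otimes n})}{n!}.
\end{equation}
The Gaussian Laplace transform gives
\begin{equation}\label{prod}
\E\big[\cE(h_1)\cdots\cE(h_k)\big]=\prod_{i<j}e^{\langle h_i,h_j\rangle_\HH}.
\end{equation}
The corresponding formula for the joint cumulant $\kappa$ is the following.

\begin{lemma}\label{mayer}
For $h_1,\dots,h_k\in\HH$,
\[
\kappa\big(\cE(h_1),\dots,\cE(h_k)\big)=\sum_{\mathfrak g}\prod_{\{i,j\}\in\mathfrak g}\big(e^{\langle h_i,h_j\rangle_\HH}-1\big),
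\]
where $\mathfrak g$ runs over the connected simple graphs with vertex set $\{1,\dots,k\}$, and the product is over the edges of $\mathfrak g$.
\end{lemma}

\noindent\textbf{Notation A.} Let $X$ be a standard Brownian motion in $\R^d$. On $C([0,T];\R^d)$, consider the $\sigma$-finite measure
\[
\M(dY)=\int_{\R^d}\PP(z+X\in dY)\,dz.
\]
Under $\M$, each $Y_t$ is distributed according to Lebesgue measure. For $r_1<\dots<r_n$,
\begin{equation}\label{dens}
(Y_{r_1},\dots,Y_{r_n})\quad\text{has density}\quad\prod_{j=2}^nG(r_j-r_{j-1},y_j-y_{j-1}).
\end{equation}
For $\e>0$ and a continuous path $Y$, put
\[
h^Y_t(r,y)=\one_{[0,t]}(r)\,G(\e,y-Y_r),\qquad\gamma_1^\e=G(2\e,\cdot)*\gamma_1.
\]
By Young's inequality, $L^2([0,T]\times\R^d)$ maps continuously into $\HH$. Hence, for fixed $\e$, the map $Y\mapsto h^Y_t\in\HH$ is continuous and bounded. For two paths $Y,Z$, let
\[
K_{s,t}(Y,Z)=\langle h^Y_s,h^Z_t\rangle_\HH=\int_0^sdr\int_0^tdv\,\gamma_0(r-v)\,\gamma_1^\e(Y_r-Z_v),\qquad K=K_{T,T}.
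\]
The integrand is nonnegative, so $0\le K_{s,t}\le K$, and $K$ is symmetric in $(Y,Z)$. The dependence of $h$ and $K$ on $\e$ is not displayed. Finally, define
\begin{equation}\label{Aeps}
A^\e_t(R)=\int\one_{B_R}(Y_t)\,\big(\cE(h^Y_t)-1\big)\,\M(dY).
\end{equation}
The measure $\one_{B_R}(Y_t)\M(dY)$ has finite mass $\omega_dR^d$, and $\sup_Y\|\cE(h^Y_t)\|_p<\infty$ for every $p<\infty$. Thus all mixed moments of the variables \eqref{Aeps} can be computed by Fubini's theorem.

\begin{lemma}\label{approx}
For fixed $t$ and $R$, we have $A^\e_t(R)\to A_t(R)$ in $L^2(\Omega)$ as $\e\downarrow0$.
\end{lemma}

Lemmas \ref{mayer} and \ref{approx} are proved in Section \ref{sec4}.

\subsection{Interaction with a fixed path}
The next estimate is uniform in $\e$ and in the path $Z$.

\begin{lemma}\label{key}
For all $\lambda>0$, $\e>0$, $Z\in C([0,T];\R^d)$ and $0\le s\le t\le T$,
\begin{equation}\label{key1}
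\int\Big(e^{\lambda(K_{t,T}-K_{s,T})(Y,Z)}-1\Big)\M(dY)\le C_\lambda\,(t-s).
\end{equation}
In particular,
\begin{equation}\label{key0}
\int\big(e^{\lambda K(Y,Z)}-1\big)\,\M(dY)\le C_\lambda.
\end{equation}
\end{lemma}

\begin{proof}
We have $(K_{t,T}-K_{s,T})(Y,Z)=\int_s^tV_r(Y_r)\,dr$, where
\[
V_r(y)=\int_0^T\gamma_0(r-v)\,\gamma_1^\e(y-Z_v)\,dv\ge0.
\]
Since $\gamma_1=\F\mu_1$, for $\tau>0$ we have
\[
\big(G(\tau,\cdot)*\gamma_1^\e\big)(y)=\int_{\R^d}e^{-\mathrm iy\cdot\xi}e^{-(\e+\tau/2)\|\xi\|^2}\mu_1(d\xi)\le q(\tau):=\int_{\R^d}e^{-\tau\|\xi\|^2/2}\mu_1(d\xi).
\]
Consequently, whatever $Z$ is,
\[
\int_{\R^d}V_r(y)\,dy\le\Gamma\gamma_1(\R^d)\qquad\text{and}\qquad G(\tau,\cdot)*V_r\le\Gamma q(\tau).
\]
Expand the exponential, apply \eqref{dens}, and integrate in $y_n,y_{n-1},\dots,y_1$ in this order. The left side of \eqref{key1} equals
\begin{align*}
&\sum_{n\ge1}\lambda^n\int_{s<r_1<\dots<r_n<t}\bigg(\int\prod_{j=1}^nV_{r_j}(Y_{r_j})\,\M(dY)\bigg)dr_1\cdots dr_n\\
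&\qquad\le\gamma_1(\R^d)\sum_{n\ge1}(\lambda\Gamma)^n\int_{s<r_1<\dots<r_n<t}\ \prod_{j=2}^nq(r_j-r_{j-1})\,dr_1\cdots dr_n.
\end{align*}
By \eqref{Da} and dominated convergence, there is $a>0$ such that
\[
\lambda\Gamma\int_0^\infty e^{-a\tau}q(\tau)\,d\tau=\lambda\Gamma\int_{\R^d}\frac{\mu_1(d\xi)}{a+\|\xi\|^2/2}\le\frac12.
\]
Insert the factor $e^{aT}\prod_{j=2}^ne^{-a(r_j-r_{j-1})}\ge1$. Then integrate each gap $r_j-r_{j-1}$ over $(0,\infty)$, and $r_1$ over $(s,t)$. This gives \eqref{key1} with $C_\lambda=2\lambda\Gamma\gamma_1(\R^d)e^{aT}$. For \eqref{key0}, take $s=0$ and $t=T$.
\end{proof}

We will combine this lemma with the elementary inequality
\begin{equation}\label{elem}
(e^x-1)^n\le e^{nx}-1,\qquad x\ge0,\quad n=1,2,\dots
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec3}

In each of the three parts below, we apply Lemma \ref{key} to $A^\e_t(R)$ and then let $\e\downarrow0$ with $R$ fixed.

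\subsection{Limiting covariance}\label{sec31}
Fix $s,t\in(0,T]$ and let $\nu$ be the measure \eqref{nu}. Put
\[
\beta^\e(z)=\big(G(2\e,\cdot)*\nu\big)(z)=K_{s,t}(z+X^1,X^2).
\]
Conditioning on $X^2$ and applying \eqref{key0} with $Z=X^2$, we get
\begin{equation}\label{bbound}
\sup_{\e>0}\ \E\int_{\R^d}\big(e^{2\beta^\e(z)}-1\big)\,dz<\infty.
\end{equation}
In particular, $\beta^\e$ is bounded in $L^2(\PP\otimes dz)$. Since $\F\beta^\e(\xi)=e^{-\e\|\xi\|^2}\F\nu(\xi)$, Plancherel's identity and monotone convergence give $\E\int|\F\nu(\xi)|^2d\xi<\infty$. Hence $\nu$ almost surely has a density $\beta_{s,t}$, and $\beta^\e\to\beta_{s,t}$ in $L^2(\PP\otimes dz)$. Fatou's lemma and \eqref{bbound} show that $\Sigma_{s,t}<\infty$. Also, $e^x-1\ge x$ gives
\[
\Sigma_{s,t}\ge\omega_d\,\E\,\nu(\R^d)=\omega_d\,\gamma_1(\R^d)\int_0^sdr\int_0^tdv\,\gamma_0(r-v)>0.
\]

By \eqref{Aeps} and \eqref{prod},
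\[
\E\big[A^\e_s(R)A^\e_t(R)\big]=\iint\one_{B_R}(Y_s)\one_{B_R}(Z_t)\big(e^{K_{s,t}(Y,Z)}-1\big)\M(dY)\M(dZ).
\]
Write $Y=y+z+X^1$ and $Z=y+X^2$, and integrate in $y$. The result is
\begin{equation}\label{covR}
R^{-d}\,\E\big[A^\e_s(R)A^\e_t(R)\big]=\E\int_{\R^d}\big(e^{\beta^\e(z)}-1\big)\rho_R(z)\,dz,
\end{equation}
with
\[
\rho_R(z)=R^{-d}\vol\big(B_R\cap(B_R+X^2_t-X^1_s-z)\big).
\]
Here $0\le\rho_R\le\omega_d$, and the measure $\rho_R(z)\,dz\,d\PP$ is finite. With respect to this measure, $e^{\beta^\e}-1$ converges in measure to $e^{\beta_{s,t}}-1$, and it is bounded in $L^2$ by \eqref{elem} and \eqref{bbound}. It therefore converges in $L^1$. Letting $\e\downarrow0$ in \eqref{covR} with the help of Lemma \ref{approx}, we obtain
\begin{equation}\label{covlim}
R^{-d}\,\E\big[A_s(R)A_t(R)\big]=\E\int_{\R^d}\big(e^{\beta_{s,t}(z)}-1\big)\rho_R(z)\,dz\xrightarrow{R\to\infty}\Sigma_{s,t}.
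\end{equation}
The last step is dominated convergence, as $\rho_R\to\omega_d$ pointwise.

\subsection{Finite-dimensional convergence}\label{sec32}

\begin{proposition}\label{cum}
Each $A_t(R)$ has moments of all orders. For $k\ge2$, $t_1,\dots,t_k\in[0,T]$ and $R>0$,
\begin{equation}\label{cumbound}
0\le\kappa\big(A_{t_1}(R),\dots,A_{t_k}(R)\big)\le C_kR^d.
\end{equation}
\end{proposition}

\begin{proof}
Cumulants of order $k\ge2$ are multilinear and are unchanged when constants are added to the arguments. By Fubini's theorem and Lemma \ref{mayer}, the cumulant $\kappa(A^\e_{t_1}(R),\dots,A^\e_{t_k}(R))$ is thus the sum, over connected graphs $\mathfrak g$ on $\{1,\dots,k\}$, of the nonnegative terms
\begin{equation}\label{graph}
\int\prod_{i=1}^k\one_{B_R}(Y^i_{t_i})\prod_{\{i,j\}\in\mathfrak g}\Big(e^{K_{t_i,t_j}(Y^i,Y^j)}-1\Big)\,\M(dY^1)\cdots\M(dY^k).
\end{equation}
Fix $\mathfrak g$. As it is connected, we can relabel its vertices so that every $j\ge2$ has a neighbor $i<j$. The edges from $j$ to smaller vertices then contribute between $1$ and $k-1$ factors. Bound each of these factors by the largest of them, and use \eqref{elem}. This shows that the integrand in \eqref{graph} is at most
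\[
\one_{B_R}(Y^1_{t_1})\prod_{j=2}^k\ \sum_{i<j}\Big(e^{kK(Y^j,Y^i)}-1\Big).
\]
Now integrate in $Y^k,Y^{k-1},\dots,Y^2$ in this order. When its turn comes, $Y^j$ appears only in the $j$th factor, whose integral is at most $C_k$ by \eqref{key0}. The remaining integral in $Y^1$ equals $\omega_dR^d$. Summing over the finitely many graphs proves \eqref{cumbound} for $A^\e$, uniformly in $\e$.

Moments are polynomials in cumulants, and $A^\e_t(R)$ is centered. Hence $\sup_\e\|A^\e_t(R)\|_p<\infty$ for every even $p$. By interpolation, the convergence in Lemma \ref{approx} holds in every $L^p(\Omega)$ with $p<\infty$, and \eqref{cumbound} passes to the limit.
\end{proof}

Let $F_R=R^{-d/2}\sum_{i=1}^nc_iA_{t_i}(R)$, with $c_i\in\R$ and $t_i\in(0,T]$. This variable is centered, and its variance tends to $\sigma^2=\sum_{i,j}c_ic_j\Sigma_{t_i,t_j}$ by \eqref{covlim}. By \eqref{cumbound}, its $k$th cumulant is $O(R^{d-kd/2})$, which tends to zero for $k\ge3$. So all moments of $F_R$ converge to those of $N(0,\sigma^2)$. This law is determined by its moments, and therefore $F_R$ converges to it in law. Since $A_0(R)=0$, the Cram\'er--Wold device gives the convergence of all finite-dimensional distributions.

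\subsection{Tightness}\label{sec33}
We claim that, for $0\le s\le t\le T$ and $R>0$,
\begin{equation}\label{incr}
\|A_t(R)-A_s(R)\|_6^2\le C\,(R^d+R^{d-1})\sqrt{t-s}.
\end{equation}
By Lemma \ref{approx} and Fatou's lemma, it suffices to prove this for $A^\e$. Write $A^\e_t(R)-A^\e_s(R)=J_1+J_2$, where
\begin{align*}
J_1&=\int\one_{B_R}(Y_t)\big(\cE(h^Y_t)-\cE(h^Y_s)\big)\M(dY),\\
J_2&=\int\psi(Y)\big(\cE(h^Y_s)-1\big)\M(dY),\qquad\psi(Y)=\one_{B_R}(Y_t)-\one_{B_R}(Y_s).
\end{align*}

The Ornstein--Uhlenbeck semigroup $P_\tau$ multiplies the $n$th chaos by $e^{-n\tau}$, so $P_\tau\cE(h)=\cE(e^{-\tau}h)$ by \eqref{wick}. Nelson's hypercontractivity theorem \cite[Theorem 1.4.1]{Nualart06} states that $\|P_\tau F\|_{1+e^{2\tau}}\le\|F\|_2$. Take $e^{2\tau}=5$. Then $\|J_i\|_6$ is at most the $L^2(\Omega)$-norm of the same integral with each $h$ replaced by $\sqrt5\,h$, and that norm is computed by \eqref{prod}.

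\medskip
\noindent\emph{Estimate of $J_1$.} Omitting the arguments $(Y,Z)$, we get
\[
\|J_1\|_6^2\le\iint\one_{B_R}(Y_t)\one_{B_R}(Z_t)\big[e^{5K_{t,t}}-e^{5K_{s,t}}-e^{5K_{t,s}}+e^{5K_{s,s}}\big]\M(dY)\M(dZ).
\]
Let $L=K_{t,T}-K_{s,T}$. Since $K_{s,s}\le K_{t,s}$ and $0\le K_{t,t}-K_{s,t}\le L$, the bracket is at most
\[
e^{5K}(e^{5L}-1)=(e^{5L}-1)+(e^{5K}-1)(e^{5L}-1).
\]
Fix $Z$. By the Cauchy--Schwarz inequality, \eqref{elem} and Lemma \ref{key}, the $\M(dY)$-integral of this expression is at most
\[
C(t-s)+\Big(\int(e^{10K}-1)\,\M(dY)\Big)^{1/2}\Big(\int(e^{10L}-1)\,\M(dY)\Big)^{1/2}\le C\sqrt{t-s}.
\]
Integrating against $\one_{B_R}(Z_t)\M(dZ)$ gives $\|J_1\|_6^2\le CR^d\sqrt{t-s}$.

\medskip
\noindent\emph{Estimate of $J_2$.} Using $|\psi(Y)|\le1$ and \eqref{key0}, we get
\begin{align*}
\|J_2\|_6^2&\le\iint|\psi(Z)|\big(e^{5K(Y,Z)}-1\big)\M(dY)\M(dZ)\le C\int|\psi(Z)|\,\M(dZ)\\
&=C\,\E\vol\big(B_R\,\triangle\,(B_R+X_{t-s})\big)\le CR^{d-1}\sqrt{t-s}.
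\end{align*}
The last step uses $\vol(B_R\triangle(B_R+z))\le CR^{d-1}\|z\|$, which holds because every line parallel to $z$ meets this symmetric difference in length at most $2\|z\|$. This proves \eqref{incr}.

\medskip
We conclude with Kolmogorov's criterion \cite[Theorem 3.23 and Corollary 16.9]{Kallenberg02}. It states that processes $\zeta$ on $[0,T]$ with $\zeta_0=0$ and $\E|\zeta_t-\zeta_s|^p\le c|t-s|^{1+\delta}$, for fixed $p,c,\delta>0$, have continuous modifications whose laws form a tight family on $C([0,T])$. By \eqref{incr}, each process $A_\cdot(R)$ has a continuous modification, and for $R\ge1$,
\[
\E\big|R^{-d/2}\big(A_t(R)-A_s(R)\big)\big|^6\le C|t-s|^{3/2}.
\]
Since $T$ is arbitrary, the family $\{R^{-d/2}A_\cdot(R)\}_{R\ge1}$ is tight on $C(\R_+)$. By Sections \ref{sec31} and \ref{sec32}, every limit point as $R\to\infty$ is a centered continuous Gaussian process with covariance \eqref{Sigma}. Theorem \ref{main} follows.\hfill$\square$

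\section{Proof of auxiliary results}\label{sec4}

\begin{proof}[Proof of Lemma \ref{mayer}]
Put $w_{ij}=e^{\langle h_i,h_j\rangle_\HH}-1$. For nonempty $D\subset\{1,\dots,k\}$, let $c(D)$ be the sum of $\prod_{\{i,j\}\in\mathfrak g}w_{ij}$ over the connected graphs $\mathfrak g$ with vertex set $D$. For nonempty $S\subset\{1,\dots,k\}$, formula \eqref{prod} gives
\[
\E\prod_{i\in S}\cE(h_i)=\prod_{\substack{i,j\in S\\ i<j}}(1+w_{ij})=\sum_{\pi\text{ partition of }S}\ \prod_{D\in\pi}c(D).
\]
To see the second equality, expand the product as a sum over all graphs on $S$, and sort the graphs by the vertex sets of their connected components. These identities are the moment--cumulant relations, which determine the cumulants by induction on $|S|$. Hence $c(S)=\kappa(\cE(h_i),\,i\in S)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
We have $A_t(R)=\sum_{n\ge1}I_n(g_n)$, with $g_n=\int_{B_R}f_{t,x,n}\,dx$. Let $g^\e_n$ be the convolution of $g_n$ with $G(\e,\cdot)$ in each of its $n$ spatial variables. Compare \eqref{kernel} with \eqref{dens}: for distinct $r_1,\dots,r_n\in(0,t)$, the function $n!f_{t,x,n}(r_1,y_1,\dots,r_n,y_n)$ of $(y_1,\dots,y_n,x)$ is the density of $(Y_{r_1},\dots,Y_{r_n},Y_t)$ under $\M$. Therefore
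\[
g^\e_n=\frac1{n!}\int\one_{B_R}(Y_t)\,(h^Y_t)^{\otimes n}\,\M(dY),
\]
and \eqref{wick} shows that $A^\e_t(R)=\sum_{n\ge1}I_n(g^\e_n)$.

The spatial Fourier transform of $g_n-g^\e_n$ is that of $g_n$ multiplied by
\[
1-e^{-\e(\|\xi_1\|^2+\dots+\|\xi_n\|^2)/2},
\]
which lies in $[0,1]$ and tends to zero with $\e$. As $\gamma_0$ is nonnegative-definite, the second line of \eqref{cov} expresses $\|g_n\|^2_{\HH^{\otimes n}}$ as the $\mu_1^{\otimes n}$-integral of a nonnegative function. It follows that $\|g_n-g^\e_n\|_{\HH^{\otimes n}}$ is at most $\|g_n\|_{\HH^{\otimes n}}$ and tends to zero. Since $\sum_nn!\|g_n\|^2_{\HH^{\otimes n}}=\|A_t(R)\|_2^2<\infty$, dominated convergence gives
\[
\|A_t(R)-A^\e_t(R)\|_2^2=\sum_{n\ge1}n!\,\|g_n-g^\e_n\|^2_{\HH^{\otimes n}}\xrightarrow{\e\downarrow0}0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG26} R. M. Balan and J. Garza, Chaotic CLT using Poisson fourth moment theorem and graph theory, arXiv:2610.27299 (2026).

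\bibitem{BM83} P. Breuer and P. Major, Central limit theorems for non-linear functionals of Gaussian fields, \emph{J. Multivariate Anal.} \textbf{13} (1983).

\bibitem{CKNP22} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu, Central limit theorems for parabolic stochastic partial differential equations, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{58} (2022).

\bibitem{CKNP23} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu, Central limit theorems for spatial averages of the stochastic heat equation via Malliavin--Stein's method, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{11} (2023); arXiv:2008.02408.

\bibitem{Faris10} W. G. Faris, Combinatorics and cluster expansions, \emph{Probab. Surv.} \textbf{7} (2010), 157--206.

\bibitem{HHNT15} Y. Hu, J. Huang, D. Nualart and S. Tindel, Stochastic heat equations with general multiplicative Gaussian noises: H\"older continuity and intermittency, \emph{Electron. J. Probab.} \textbf{20} (2015); arXiv:1402.2618.

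\bibitem{HN09} Y. Hu and D. Nualart, Stochastic heat equation driven by fractional noise and local time, \emph{Probab. Theory Related Fields} \textbf{143} (2009).

\bibitem{HLN17} J. Huang, K. L\^e and D. Nualart, Large time asymptotics for the parabolic Anderson model driven by spatially correlated noise, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{53} (2017); arXiv:1509.00897.

\bibitem{HNV20} J. Huang, D. Nualart and L. Viitasaari, A central limit theorem for the stochastic heat equation, \emph{Stochastic Process. Appl.} \textbf{130} (2020); arXiv:1810.09492.

\bibitem{Kallenberg02} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{Kha59} R. Z. Khas'minskii, On positive solutions of the equation $\mathfrak{A}u+Vu=0$, \emph{Theory Probab. Appl.} \textbf{4} (1959).

\bibitem{Le16} K. L\^e, A remark on a result of Xia Chen, \emph{Statist. Probab. Lett.} \textbf{118} (2016); arXiv:1509.08120.

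\bibitem{LM26} R. Li and D. Milesis, Gaussian fluctuations of measurable observables of stochastic partial differential equations, arXiv:2612.17288 (2026).

\bibitem{Nualart06} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{NSZ21} D. Nualart, X. Song and G. Zheng, Spatial averages for the parabolic Anderson model driven by rough noise, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{18} (2021); arXiv:2010.05905.

\bibitem{NXZ22} D. Nualart, P. Xia and G. Zheng, Quantitative central limit theorems for the parabolic Anderson model driven by colored noises, \emph{Electron. J. Probab.} \textbf{27} (2022); arXiv:2109.03875.

\bibitem{NZ20} D. Nualart and G. Zheng, Averaging Gaussian functionals, \emph{Electron. J. Probab.} \textbf{25} (2020).

\bibitem{Ruelle69} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.

\end{thebibliography}

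\end{document}
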